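\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ea}{\widehat{\mathcal{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{POSITIONS SUFFICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize\noindent
The argument that quantum ``states'' are probability measures rests on Gleason's theorem, and so on the postulate that every projector stands for a property that can be indicated. For a spinless particle this postulate can be dropped. Let the particle pass thin, piecewise constant phase plates, each followed by a Fourier transform, and let only its final position be indicated. Every noncontextual probability assignment to the arrangements with at most $n+1$ plates obeys the trace rule, with a unique density operator, on the arrangements with at most $n$ plates. Thus two plates force the trace rule behind one plate. A counterexample shows that one plate does not. For arbitrary plates the theorem holds with $n+5$ in place of $n+1$. No continuity in the plates is assumed. The proof does not use Gleason's theorem, and yields it as a corollary for infinite-dimensional separable spaces.
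\end{abstract}

\section{\large OVERVIEW}

The title of this article refers to a remark of John Bell's:
\begin{quote}
[I]n physics the only observations we must consider are position observations, if only the positions of instrument pointers.~\cite{Bell}
\end{quote}
Ulrich Mohrhoff~\cite{Mohrhoff} has built an interpretation of quantum mechanics on a similar priority of positions. Its central thesis is that a quantum state is an objective probability measure, whose subject matter is position-indicating facts. To show that such a measure must be a density operator, he appeals to Gleason's theorem~\cite{Gleason}: on a separable Hilbert space of dimension at least three, every countably additive probability measure on the projectors has the form $\Pi\mapsto\Tr\rho\Pi$.

There is a gap between the thesis and the argument. Gleason needs probabilities for \emph{all} projectors, additive over \emph{all} orthogonal decompositions. The thesis supplies probabilities for positions. Without a reason to think that an arbitrary subspace of $L^2(\R^3)$ corresponds to anything a position detector can indicate, the theorem does not apply.

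Later work has left this gap open. Busch~\cite{Busch} and Caves et al.~\cite{Caves} enlarge the domain of the measure to all effects. Wright and Weigert~\cite{WW} make do with mixtures of projective measurements, and Bunce and Wright~\cite{BW} treat von Neumann algebras. All of them retain every projector of the space or algebra in question. The closest results are those that shrink the domain. Wallach~\cite{Wallach} uses only product bases, though he keeps all bases of each factor. Montina and Wolf~\cite{MW} use only an open set of measurements, under a regularity hypothesis, and obtain a trace formula up to additive constants. In both cases the resulting operator need not be positive.

From the other side, D\"urr, Goldstein and Zangh\`\i~\cite{DGZ} and recently Kostadinov and Simeonov~\cite{KS} reduce other observables to positions, but they \emph{assume} Born's rule for position. One might also try to build every measurement out of phase plates and then quote Gleason. In dimension $N$ this can be done, but it takes a number of plates proportional to $N$~\cite{LLM}.

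I will derive both the density operator and the trace rule from position probabilities behind a bounded number of plates. The projectors that occur are either zero or of infinite rank. As far as I know, this is the first theorem of Gleason's type that assumes probabilities for position detections alone.

Section~2 states the postulates and the results. Section~3 contains the main step: a binary grating used as a second plate forces the probabilities to be a Hermitian form in the first. The anticommuting periodic functions of position and momentum that I use there are familiar from modular variables~\cite{APP,GKP} and from the Kochen--Specker arguments of Clifton~\cite{Clifton} and Myrvold~\cite{Myrvold}. Section~4 constructs the density operator, and Sec.~5 shows that one operator serves for all arrangements. Section~6 gives the counterexample. Section~7 treats arbitrary plates and recovers Gleason's theorem.

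\section{\large PLATES, DETECTORS, AND PROBABILITIES}

Consider a spinless particle in $\R^d$, $d\ge1$, with Hilbert space $L^2(\R^d)$. Put Planck's constant equal to one. Let $\F$ be the Fourier transform with kernel $e^{-2\pi i p\cdot x}$, let $X$ be the position, and let $P=\F^*X\F$ be the momentum. In suitable units $\F$ is, up to a phase, a quarter period of motion in a harmonic trap.

A \emph{plate} is a Borel function $m$ on $\R^d$ with $|m|=1$, acting by multiplication. It describes a thin phase plate, or a short kick by a potential. Null sets are ignored throughout. Call a set \emph{polyhedral} if its intersection with each cube is a finite union of convex polytopes. A \emph{step plate} takes finitely many values in each cube, each on a polyhedral set. Step plates form a group that is invariant under translations and reflections.

An \emph{arrangement of depth} $n\ge1$ is an operator
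\[
U=\F m_n\cdots\F m_2\F m_1 ,
\]
where the $m_j$ are plates. I make three assumptions.
\begin{quote}
(P1) The attribution ``at the end of the arrangement $U$ the particle is in the Borel region $V$'' is represented by the projector $U^*1_V(X)U$.

(P2) For each arrangement, the probabilities of these attributions form a countably additive probability measure in $V$.

(P3) Attributions represented by the same projector have the same probability.
\end{quote}
Let $\E_n$ be the set of projectors in (P1) that come from arrangements of step plates of depth at most $n$. Let $\Ea_n$ be the corresponding set for arbitrary plates. A function $\mu$ on either set that satisfies (P2) for the corresponding arrangements will be called a \emph{probability measure} on that set. Postulate (P3) is what makes $\mu$ a function of the projector.

\begin{theorem}\label{main}
Let $n\ge1$. For every probability measure $\mu$ on $\E_{n+1}$ there is a unique density operator $\rho$ such that
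\[
\mu(\Pi)=\Tr\rho\Pi\qquad\text{for all }\Pi\in\E_n .
\]
\end{theorem}

\begin{theorem}\label{sharp}
There is a probability measure on $\Ea_1$ whose restriction to $\E_1$ is not of the form $\Tr\sigma\Pi$ for any trace-class operator $\sigma$.
\end{theorem}

\begin{theorem}\label{general}
Let $n\ge1$. For every probability measure $\mu$ on $\Ea_{n+5}$ there is a unique density operator $\rho$ such that $\mu(\Pi)=\Tr\rho\Pi$ for all $\Pi\in\Ea_n$.
\end{theorem}

Some remarks will be useful.

(i)~If the depth is unrestricted, uniqueness makes $\rho$ independent of $n$. For either class of plates the probability measures are then \emph{exactly} the density operators.

(ii)~Nothing is assumed about how $\mu$ varies with the plates, not even measurability. Each measure in (P2) is absolutely continuous, since a null region gives the same projector as the empty one.

(iii)~The trap is inessential. In suitable units a free flight of fixed duration has a kernel proportional to $e^{i\pi|x-y|^2}$. It is therefore proportional to $\ell\F\ell$, where $\ell(x)=e^{i\pi|x|^2}$ is itself a plate. Kicks separated by such flights give the same sets $\Ea_n$. They give $\E_n$ if each step plate is combined with a fixed lens.

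(iv)~Since $\F^*X\F=P$ and $\F^*P\F=-X$, the attributions of depth $n$ can be written as $W^*1_V(Y)W$. Here $W=\cdots m_3(X)m_2(P)m_1(X)$ has $n$ factors, and $Y=P$ for odd $n$, $Y=X$ for even $n$. (Reflections have been absorbed into the plates and the region.) In particular, the attributions of depths one and two are
\[
m^*1_V(P)\,m\qquad\text{and}\qquad m^*g(P)^*1_V(X)\,g(P)\,m .
\]
A plate or an indicator written without an argument is a function of $X$, unless it has been defined as a function of $P$.

\section{\large A SECOND PLATE ENFORCES LINEARITY}

In this section and the next, $\mu$ is a probability measure on $\E_2$. The translation $T_a=e^{2\pi ia\cdot P}$ acts by $(T_a\psi)(x)=\psi(x+a)$. For a step plate $m$ let
\[
\Phi_a(m)=\int e^{2\pi ia\cdot p}\,d\mu_m(p),\qquad \mu_m(V)=\mu\bigl(m^*1_V(P)m\bigr).
\]
This is the characteristic function of the distribution behind $m$. The trace rule on $\E_1$ amounts to the equation $\Phi_a(m)=\Tr\rho\,m^*T_am$.

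Fix $a\ne0$. Put $\nu(x)=\lfloor a\cdot x/|a|^2\rfloor$, and divide space into the slabs $\Sigma_j=\{\nu=j\}$. Then $\Sigma_j+a=\Sigma_{j+1}$. Let $E$ be the union of the even slabs and $O$ the union of the odd ones. For real $\theta$ define
\[
Z=1_E-1_O,\qquad S=S_\theta=\sgn\cos(2\pi a\cdot P-\theta),\qquad B=B_\theta=\tfrac12(1+S).
\]
We have $ZT_aZ=-T_a$, and $S$ is an odd function of $T_a$. Hence $ZS=-SZ$. Since also $S^2=1$, the operator $S$ exchanges $L^2(E)$ and $L^2(O)$.

The first Fourier coefficient of a square wave gives $\int_0^{2\pi}e^{i\theta}S_\theta\,d\theta=4T_a$. By Fubini's theorem, in the same way,
\begin{equation}\label{average}
\Phi_a(m)=\frac12\int_0^{2\pi}e^{i\theta}\mu(m^*B_\theta m)\,d\theta .
\end{equation}

The operators $r=e^{i\pi Z/4}$ and $g=e^{i\pi S/4}=(1+iS)/\sqrt2$ are binary gratings. The first is a step function of $X$, the second a step function of $P$. Let $A\subset E$ be a Borel set. Because $S1_A$ has its range in $L^2(O)$,
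\[
r^*g^*1_A=\frac{e^{-i\pi/4}}{\sqrt2}(1+S)1_A,\qquad
r^*g\,1_A=\frac{e^{-i\pi/4}}{\sqrt2}(1-S)1_A .
\]
The operators $Q_A^\pm=\frac12(1\pm S)1_A(1\pm S)$ are therefore attributions of depth two:
\begin{equation}\label{Q}
Q_A^+=r^*g^*1_Ag\,r,\qquad Q_A^-=r^*g\,1_Ag^*r .
\end{equation}
Moreover $1_E=(1+Z)/2$ and $(1+S)Z(1+S)=0$, so that
\[
Q_E^+=B .
\]
Thus the attribution $B$, which has depth one, occurs also in an arrangement of depth two. There it can be subdivided according to position.

Write $s_A$ for the plate that equals $-1$ on $A$ and $1$ elsewhere.

\begin{lemma}\label{grating}
Let $A\subset E$ be polyhedral and let $m$ be a step plate. Then $B-s_ABs_A=Q_A^+-Q_A^-$, and
\begin{equation}\label{key}
\mu(m^*Bm)-\mu(m^*s_ABs_Am)=\mu(m^*Q_A^+m)-\mu(m^*Q_A^-m).
\end{equation}
The right side does not change if $m$ is altered on $E\setminus A$. The same holds with the roles of $E$ and $O$ interchanged.
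\end{lemma}

\begin{proof}
We have $s_A(1+S)1_A=-(1-S)1_A$ and $s_A(1+S)1_{E\setminus A}=(1+S)1_{E\setminus A}$. Hence
\[
B=Q_A^++Q_{E\setminus A}^+,\qquad s_ABs_A=Q_A^-+Q_{E\setminus A}^+ .
\]
Conjugate both equations by $m$. By (\ref{Q}), the first becomes a decomposition into disjoint regions within the arrangement with plates $(rm,g)$. The second becomes the same decomposition within the arrangement with plates $(rs_Am,g)$. Apply (P2) to both and subtract. By (P3) the common term cancels, which gives (\ref{key}).

The range of $(1\pm S)1_A$ consists of functions supported in $A\cup O$. A plate $u$ that equals $1$ outside $E\setminus A$ therefore satisfies $u^*Q_A^\pm u=Q_A^\pm$. This proves the second assertion. Interchanging $E$ and $O$ merely replaces $Z$ by $-Z$.
\end{proof}

\begin{lemma}\label{linear}
For each $a\neq0$ there is a function $\kappa_a$ with $\|\kappa_a\|_1\le1$ such that, for every step plate $m$,
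\begin{equation}\label{kernel}
\Phi_a(m)=\int\overline{m(x)}\,m(x+a)\,\kappa_a(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $a$ from $\Phi_a$. For polyhedral sets $A$ and $A'$, one contained in $E$ and the other in $O$, put
\[
\beta_m(A,A')=\tfrac14\bigl[\Phi(m)-\Phi(s_Am)-\Phi(s_{A'}m)+\Phi(s_As_{A'}m)\bigr].
\]
This expression is symmetric in $A$ and $A'$. It has four further properties.
\begin{enumerate}
\item[(a)] In each set variable, $\beta_m$ is the restriction of an absolutely continuous complex measure.
\item[(b)] $\beta_m(A,A')$ depends on $m$ only through its values on $A\cup A'$.
\item[(c)] If $t$ is a step plate with $t(x+a)=z\,t(x)$ for a constant $z$, then $\beta_{tm}=z\beta_m$.
\item[(d)] $\beta_{s_Am}(A,A')=-\beta_m(A,A')$, and $\beta_m(E,O)=\Phi(m)$.
\end{enumerate}

For (a) and (b), let $A\subset E$ and put $D_m(A)=\Phi(m)-\Phi(s_Am)$. By (\ref{average}) and (\ref{key}),
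\[
D_m(A)=\frac12\int_0^{2\pi}e^{i\theta}\bigl[\mu(m^*Q_A^+m)-\mu(m^*Q_A^-m)\bigr]\,d\theta .
\]
As a function of the Borel set $A\subset E$, the bracket is a difference of two absolutely continuous measures of mass at most one. It is measurable in $\theta$ for polyhedral $A$ by (\ref{key}), and so for Borel $A$ by the monotone class theorem. By dominated convergence the integral is an absolutely continuous complex measure in $A$. By Lemma~\ref{grating}, $D_m(A)$ does not depend on the values of $m$ on $E\setminus A$. Since $4\beta_m(A,A')=D_m(A)-D_{s_{A'}m}(A)$, these facts and their counterparts for $O$ prove (a) and (b).

For (c), note that $t^*T_at=zT_a$. By (P3), the distribution of $e^{2\pi ia\cdot p}$ behind $tm$ equals that of $ze^{2\pi ia\cdot p}$ behind $m$. So $\Phi(tm)=z\Phi(m)$ for all $m$, and (c) follows.

The first part of (d) is immediate from the definition. The second follows from $\Phi(s_Em)=\Phi(s_Om)=-\Phi(m)$ and $\Phi(-m)=\Phi(m)$, which are cases of what has just been shown.

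I now use these properties to locate $\beta_m$.

\emph{Distant slabs contribute nothing.} Let $l-j$ be odd, with $|l-j|\ge3$. Take $z=e^{2\pi i/(l-j)}$ and $t=z^{\nu-j}$. Then $t=1$ on $\Sigma_j\cup\Sigma_l$. By (b) and (c), $\beta_m(\Sigma_j,\Sigma_l)=z\beta_m(\Sigma_j,\Sigma_l)$. As $z\ne1$, this number vanishes.

\emph{In adjacent slabs only points separated by $a$ contribute.} Let $A\subset\Sigma_j$ be polyhedral and let $A'=\Sigma_{j+1}\setminus(A+a)$. The plate $t=s_{A+\mathbb Za}$ has period $a$ and agrees with $s_A$ on $A\cup A'$. By (c), (b) and (d),
\[
\beta_m(A,A')=\beta_{tm}(A,A')=\beta_{s_Am}(A,A')=-\beta_m(A,A').
\]
Hence $\beta_m(A,\Sigma_{j+1})=\beta_m(A,A+a)$.

\emph{The contribution is linear in the relative phase.} Suppose in addition that $m$ has the constant values $y$ on $A$ and $y'$ on $A+a$. On these two sets $m$ agrees with $t=y\,(\bar yy')^{\nu-j}$. By (b), (c) and the preceding step,
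\[
\beta_m(A,\Sigma_{j+1})=\bar yy'\,\beta_1(A,\Sigma_{j+1}).
\]
By (a) there is a function $\kappa_a\in L^1(\Sigma_j)$ with $\beta_1(A,\Sigma_{j+1})=\int_A\kappa_a$. Every slab splits into countably many sets $A$ of the kind just considered. Therefore
\[
\beta_m(\Sigma_j,\Sigma_{j+1})=\int_{\Sigma_j}c\,\kappa_a,\qquad c(x)=\overline{m(x)}\,m(x+a).
\]

Now expand $\beta_m(E,O)$ by (a), first over the even slabs and then over the odd ones. With (d) this gives
\begin{equation}\label{series}
\Phi(m)=\sum_{j\ \mathrm{even}}\ \int_{\Sigma_{j-1}\cup\Sigma_j}c\,\kappa_a .
\end{equation}
Every step plate $c$ arises from some step plate $m$: put $m=1$ on $\Sigma_0$ and solve $m(x+a)=c(x)m(x)$ in both directions. Given $0<\varepsilon<1$, choose $c$ slab by slab so that $\operatorname{Re}\int_{\Sigma_j}c\,\kappa_a\ge(1-\varepsilon)\int_{\Sigma_j}|\kappa_a|$. Since $|\Phi|\le1$, Eq.~(\ref{series}) gives $(1-\varepsilon)\|\kappa_a\|_1\le1$. Thus $\|\kappa_a\|_1\le1$, and (\ref{series}) is (\ref{kernel}).
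\end{proof}

\section{\large PROBABILITY MEASURES ARE QUANTUM ``STATES''}

It remains to recognize $\kappa_a$ as the kernel of a density operator. For a self-adjoint trace-class operator $\sigma=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ put
\[
\kappa^\sigma_a(x)=\sum_i\lambda_i\overline{\psi_i(x)}\,\psi_i(x+a).
\]
The map $a\mapsto\kappa_a^\sigma$ is bounded and continuous into $L^1$. For bounded $c$, and for bounded $f,f'$ of compact support,
\begin{equation}\label{sigma}
\Tr\sigma\,c\,T_a=\int c\,\kappa_a^\sigma,\qquad
\langle f|\sigma|f'\rangle=\int\!da\!\int\!dx\,\overline{f(x+a)}f'(x)\,\kappa^\sigma_a(x).
\end{equation}
In particular $\sigma=0$ if $\kappa_a^\sigma=0$ for all $a\ne0$.

\begin{proposition}
There is a unique density operator $\rho$ with $\mu(\Pi)=\Tr\rho\Pi$ for all $\Pi\in\E_1$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the linear span of the indicators of dyadic cubes. For $f,f'\in\mathcal D$ and $a\ne0$ define
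\[
q_{f,f'}(a)=\int\overline{f(x+a)}f'(x)\,\kappa_a(x)\,dx .
\]
This is a bounded function of $a$ with bounded support.

\emph{Positivity.} Let $|f|\le1$. Take a dyadic grid of side $h$ so fine that $f$ is constant on its cells. Choose a random step plate $m$ with independent values on the cells and with mean $\bar f$. Two equally likely values per cell will do, since every point of the unit disk is the midpoint of two points of the circle.

By (\ref{kernel}), $\Phi_a(m)$ is a measurable function of these values. Let $G(a)$ be its expectation. For each $m$, the function $a\mapsto\Phi_a(m)$ is continuous, positive definite and bounded by one. So $G$ is continuous and positive definite. For $a\neq0$, Eq.~(\ref{kernel}) gives
\[
G(a)=q_{f,f}(a)+\int_{\{x:\ x\text{ and }x+a\text{ in the same cell}\}}\bigl(1-|f(x)|^2\bigr)\kappa_a(x)\,dx .
\]
The last term has modulus at most one and vanishes for $|a|_\infty\ge h$. Since $h$ can be arbitrarily small, $q_{f,f}$ is continuous away from $0$. Also $G$ has compact support, so $\int G\ge0$ by Bochner's theorem. As $|\int G-\int q_{f,f}|\le(2h)^d$, it follows that $\int q_{f,f}\ge0$.

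By scaling and polarization, every $q_{f,f'}$ is continuous away from $0$, and
\[
R(f,f')=\int q_{f,f'}(a)\,da
\]
is a positive sesquilinear form on $\mathcal D$.

\emph{Finite trace.} Let $e_1,\dots,e_N$ be the normalized indicators of distinct cells of side $h$. The function $\sum_iq_{e_i,e_i}$ is bounded by $h^{-d}$ and vanishes for $|a|_\infty\ge h$. Hence $\sum_iR(e_i,e_i)\le2^d$.

Every $f\in\mathcal D$ lies in the span of such a family, so $R(f,f)\le2^d\|f\|^2$. Thus $R(f,f')=\langle f|\rho|f'\rangle$ for a bounded positive operator $\rho$. The spans include an increasing sequence with dense union, so $\Tr\rho\le2^d$.

\emph{Identification.} Put $\delta_a=\kappa_a-\kappa_a^\rho$. For $f'\in\mathcal D$ the function $a\mapsto\int f'\delta_a$ is continuous away from $0$. To see this, take $f=1$ on a large cube in $q_{f,f'}$. As $\|\delta_a\|_1\le1+2^d$, the same holds for continuous $f'$ of compact support.

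By (\ref{sigma}) and the definition of $\rho$,
\[
\int\!da\!\int\!dx\,K(x,x+a)\,\delta_a(x)=0
\]
whenever $K(x,y)=f'(x)\overline{f(y)}$ with $f,f'\in\mathcal D$. Every continuous $K$ of compact support is a uniform limit of finite sums of such products, all supported in one cube. So the equation holds for these $K$ too.

Take $K(x,y)=f'(x)\eta(y-x)$, with $f'$ and $\eta$ continuous and of compact support. Since $\eta$ is arbitrary, continuity gives $\int f'\delta_a=0$ for every $a\ne0$. Hence $\kappa_a=\kappa_a^\rho$, and
\[
\Phi_a(m)=\Tr\rho\,m^*T_am\qquad(a\ne0).
\]
Letting $a\to0$ yields $\Tr\rho=1$. Characteristic functions determine distributions, so $\mu=\Tr\rho(\cdot)$ on $\E_1$.

\emph{Uniqueness.} Let $\sigma$ be the difference of two such density operators. Then $\int c\,\kappa_a^\sigma=0$ for every $a\ne0$ and every step plate $c$. Comparing $c=1$ with $c=s_A$ for cubes $A$ gives $\kappa^\sigma_a=0$. Hence $\sigma=0$.
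\end{proof}

One observation will be needed in Sec.~7. The arguments of Secs.~3 and~4 remain valid, word for word, if ``polyhedral set'' is replaced by ``Borel set'' and ``step plate'' by ``plate with countably many values.'' All auxiliary plates then belong to the new class. The only property of a general plate that was used is that each slab splits into countably many admissible sets on which $m$ and $m(\cdot+a)$ are constant.

\section{\large ONE DENSITY OPERATOR FOR ALL TIMES}

The Proposition can be applied after any initial stretch of an arrangement. Each application gives a density operator, and at first sight these are unrelated. The grating relates them.

\begin{lemma}\label{match}
Let $\mu$ be a probability measure on $\E_2$, and let $\sigma,\sigma'$ be density operators. Suppose that $\mu=\Tr\sigma(\cdot)$ on $\E_1$, and that $\mu=\Tr\sigma'(\cdot)$ on all attributions $m(P)^*1_V(X)m(P)$ with $m$ a step plate. Then $\sigma=\sigma'$.
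\end{lemma}

\begin{proof}
Apply Lemma~\ref{grating} with first plate $r^*$. By (\ref{Q}), the right side of (\ref{key}) is $\Tr\sigma'(g^*1_Ag-g1_Ag^*)$. By the operator identity of that lemma, the left side is the same expression with $\sigma$ in place of $\sigma'$. Now
\[
g^*1_Ag-g1_Ag^*=i(1_AS_\theta-S_\theta1_A).
\]
So $\tau=\sigma-\sigma'$ satisfies $\Tr\tau(1_AS_\theta-S_\theta1_A)=0$ for every $\theta$. Multiply by $e^{i\theta}$ and integrate. Since $T_a1_A=1_{A-a}T_a$, the result is
\[
\int_A\kappa_a^\tau=\int_{A-a}\kappa_a^\tau .
\]
This holds for every polyhedral $A$ contained in $E$ or in $O$. Hence $\kappa_a^\tau$ has period $a$. Being integrable, it vanishes. As $a\ne0$ was arbitrary, $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be the identity or an arrangement of step plates of depth at most $n-1$. Then $\Pi\mapsto\mu(W^*\Pi W)$ is a probability measure on $\E_2$. The Proposition gives a unique density operator $\rho_W$ that represents it on $\E_1$. Let $\rho$ be the one that belongs to $W=1$.

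Suppose that $W'=\F mW$ also has depth at most $n-1$, and consider
\[
\mu'(\Pi)=\mu(W^*m^*\Pi\,mW).
\]
This is a probability measure on $\E_2$, because $m$ merges with the first plate of $\Pi$. On $\E_1$ it is represented by $m\rho_Wm^*$. The attributions in the second hypothesis of Lemma~\ref{match} form the set $\F^*\E_1\F$, and on this set $\mu'$ is represented by $\F^*\rho_{W'}\F$. The lemma gives
\[
\rho_{W'}=\F m\,\rho_W\,m^*\F^* .
\]
By induction, $\rho_W=W\rho W^*$ for all $W$ considered. Every element of $\E_n$ has the form $W^*\Pi W$ with $\Pi\in\E_1$, and
\[
\mu(W^*\Pi W)=\Tr\rho_W\Pi=\Tr\rho\,W^*\Pi W .
\]
Uniqueness holds already on $\E_1$.
\end{proof}

\section{\large ONE PLATE IS NOT ENOUGH}

The attributions of depth one determine $\rho$, if a $\rho$ exists. They do not guarantee that it exists.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\psi$ be the indicator of $[0,1]^d$, and let $b=(2,0,\dots,0)$. For any plate $m$ put
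\[
\tilde m(x)=m(x)^2\,\overline{m(x+b)},\qquad
\mu\bigl(m^*1_V(P)m\bigr)=\|1_V(P)\,\tilde m\psi\|^2 .
\]
For each $m$ this is a probability measure in $V$.

To verify (P3), suppose that $m^*1_V(P)m=m'^*1_{V'}(P)m'$. Then conjugation by $u=m'\bar m$ takes $1_V(P)$ to $1_{V'}(P)$. Translations commute with both projectors, so conjugation by $u_b=u(\cdot+b)$ does the same. Conjugation by $\tilde u=u\,u_b^*\,u$ therefore takes $1_V(P)$ to $1_{V'}(P)$, back to $1_V(P)$, and again to $1_{V'}(P)$. The map $m\mapsto\tilde m$ is a group homomorphism, and so
\[
\tilde m^*1_V(P)\tilde m=\tilde m'^*1_{V'}(P)\tilde m' .
\]
Thus $\mu$ is well defined on $\Ea_1$.

For $|z|=1$ let $m_z$ be the step plate that equals $z$ on the half $x_1>1/2$ of the unit cube and $1$ elsewhere. On the unit cube $\tilde m_z=m_z^2$. For $a=(1/2,0,\dots,0)$ we obtain
\[
\Phi_a(m_z)=\langle\tilde m_z\psi|T_a|\tilde m_z\psi\rangle=z^2/2 .
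\]
A trace rule would give $\Phi_a(m_z)=\Tr\sigma\,m_z^*T_am_z$, which is a linear combination of $1$, $z$ and $\bar z$. On the unit circle $z^2$ is not such a combination.
\end{proof}

Two is therefore the least depth at which the postulates force the trace rule on $\E_1$. The counterexample is continuous under uniform convergence of the plates, so a continuity postulate would not replace the second plate.

\section{\large ARBITRARY POTENTIALS AND ARBITRARY PROJECTORS}

Any plate is a uniform limit of plates with finitely many values. To pass to the limit we need continuity of $\mu$, and this has to be proved.

Fix $a$ and $\theta$. The map $\psi\mapsto(1_E\psi,1_ES\psi)$ is a unitary from $L^2(\R^d)$ onto $\C^2\otimes L^2(E)$. It takes $Z$ and $S$ to the Pauli matrices $\sigma_z$ and $\sigma_x$. A plate $u$ that equals $1$ on $O$ becomes $\operatorname{diag}(u(x),1)$.

For a Borel field $v$ of unit vectors in $\R^3$, defined on $E$, let $[v]$ be the projector $\frac12(1+v(x)\cdot\vec\sigma)$. Thus $B=[e_x]$ and $1_E=[e_z]$. Conjugation by $u$ rotates $v(x)$ about the $z$ axis through the angle $\arg u(x)$, up to a sign. Conjugation by $e^{i\gamma S}$ rotates it about the $x$ axis through the constant angle $2\gamma$, again up to a sign. In particular $g$ produces a quarter turn.

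By Euler's parametrization, every Borel field of rotations $\Omega(x)$ is therefore realized by a product
\begin{equation}\label{euler}
W=u_3\,g^*u_2\,g\,u_1,\qquad W^*[v]W=[\Omega v],
\end{equation}
where the $u_i$ are plates equal to $1$ on $O$. Taking $v=e_x$ shows that every projector $[v']$ belongs to $\Ea_5$.

\begin{lemma}\label{lip}
Let $\mu$ be a probability measure on $\Ea_6$ and let $0<\varepsilon<\pi/2$. If $m$ and $u$ are plates with $|\arg u|\le\varepsilon$, then
\[
|\mu(m^*u^*Bum)-\mu(m^*Bm)|\le2\varepsilon .
\]
\end{lemma}

\begin{proof}
Write $u$ as the product of a plate equal to $1$ on $O$ and a plate equal to $1$ on $E$. By symmetry it suffices to prove the bound $\varepsilon$ when $u=1$ on $O$. Replacing $\mu$ by $\mu(m^*\cdot m)$, we may take $m=1$.

Suppose first that two fields $v,w$ make exactly the angle $\varepsilon$ at every point. Let $\Omega(x)$ be the rotation that takes the constant vectors $w_0=e_x$ and $w_1=(\cos\varepsilon,\sin\varepsilon,0)$ to $v(x)$ and $w(x)$. Choose $W$ as in (\ref{euler}).

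The function $\Pi\mapsto\mu(W^*\Pi W)$ is a probability measure on $\E_2$. Indeed, $u_3$ merges with the first plate of $\Pi$, which leaves at most six factors in remark~(iv). By the Proposition, this measure is represented on $\E_1$ by a density operator. Both $[w_0]$ and $[w_1]$ lie in $\E_1$. Consequently
\begin{equation}\label{step}
|\mu([v])-\mu([w])|\le\|[w_0]-[w_1]\|=\sin(\varepsilon/2)\le\varepsilon/2 .
\end{equation}

Now $u^*Bu=[v']$, where $v'(x)$ lies on the equator at a longitude $\alpha(x)$ with $|\alpha|\le\varepsilon$. Let $w(x)$ have longitude $\alpha(x)/2$ and latitude $\lambda(x)\ge0$, where
\[
\cos\lambda\,\cos(\alpha/2)=\cos\varepsilon .
\]
Then $w$ is a Borel field that makes exactly the angle $\varepsilon$ with both $e_x$ and $v'$. Two applications of (\ref{step}) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let first $n=1$. By the observation at the end of Sec.~4, there is a density operator $\rho$ that represents $\mu$ on all attributions of depth one whose plate has countably many values. Uniform approximation and Lemma~\ref{lip} give
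\[
\mu(m^*B_\theta m)=\Tr\rho\,m^*B_\theta m
\]
for every plate $m$, every $a\ne0$ and every $\theta$. Equation~(\ref{average}) holds for arbitrary plates, so $\Phi_a(m)=\Tr\rho\,m^*T_am$. Thus $\rho$ represents $\mu$ on $\Ea_1$.

For general $n$, let $W$ be the identity or an arrangement of arbitrary plates of depth at most $n-1$. Then $\mu(W^*\cdot W)$ is a probability measure on $\Ea_6$. It is therefore represented on $\Ea_1$ by some $\rho_W$. The induction of Sec.~5 applies unchanged and gives $\rho_W=W\rho W^*$. This proves the trace rule on $\Ea_n$. Uniqueness follows from the Proposition.
\end{proof}

So far Gleason's theorem has played no part. In infinite dimensions it follows from Theorem~\ref{main}.

\begin{corollary}[Gleason]
Every countably additive probability measure $\mu$ on all the projectors of an infinite-dimensional separable complex Hilbert space is given by a density operator.
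\end{corollary}

\begin{proof}
For unit vectors put $f(\psi)=\mu(|\psi\rangle\langle\psi|)$, and extend $f$ by $f(\lambda\psi)=|\lambda|^2f(\psi)$. Let $K$ be a two-dimensional subspace and let $\varepsilon>0$. Split $K^\perp$ into infinitely many orthogonal subspaces of infinite dimension. The projector onto one of them, $L$, has probability at most $\varepsilon$.

Identify $K\oplus L$ with $\C^2\otimes L^2(E)$, and so with $L^2(\R^d)$, in such a way that $K=\C^2\otimes\varphi$ for a unit vector $\varphi$. On this space $\mu$ is either zero or a multiple of a probability measure on $\E_3$.

For a constant direction $v$, the projector $[v]$ lies in $\E_2$. It arises from $1_E$ by a constant rotation about the $x$ axis followed by one about the $z$ axis, and both are effected by step plates. By Theorem~\ref{main}, $\mu(|\xi\rangle\langle\xi|\otimes1)$ is a Hermitian form in the unit vector $\xi\in\C^2$. It differs from $f(\xi\otimes\varphi)$ by the probability of a subspace of $L$, hence by at most $\varepsilon$.

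Since $\varepsilon$ is arbitrary, $f$ is a Hermitian form on $K$. It therefore obeys the parallelogram law on the whole space, and $0\le f(\psi)\le\|\psi\|^2$. By the polarization argument of Jordan and von Neumann~\cite{JvN}, $f(\psi)=\langle\psi|\rho|\psi\rangle$ for a bounded positive $\rho$. Countable additivity gives $\Tr\rho=1$ and $\mu(\Pi)=\Tr\rho\Pi$.
\end{proof}

\section{\large CONCLUSION}

Mohrhoff's derivation of the density operator assumed probabilities for all properties, although his interpretation rests on positions. For a spinless particle, the probabilities of positions are enough. Two plates already force positivity, finite trace, and the trace rule behind one plate, and two is the least number that does so.

Two further parts of his account now follow from the same postulates. The first is positional indefiniteness. With trivial plates, the arrangements of depths one and two indicate the momentum and the reflected position. For any probability measure on $\E_3$, these distributions come from a single density operator and so obey the uncertainty relation. The second is the dispensability of an evolving state. The measure $\mu$ is given once, for all arrangements. The operators $W\rho W^*$ of Sec.~5 describe this one measure from later stages of an arrangement.

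The limits of the result should be stated as well. The Hilbert space and the unitary operators in (P1) are assumed, and so is the noncontextuality expressed by (P3). Sharp regions, instantaneous kicks and infinite gratings are idealizations. Spin has not been treated. Theorem~\ref{main} asserts nothing about the remaining attributions of depth $n+1$. I have shown that the spare plate is necessary only for $n=1$, and I do not know whether the five spare plates of Theorem~\ref{general} can be reduced to one.

Finally, the theorems fix the form of the probabilities but do not decide whether they are objective or epistemic. They show that anyone who assigns probabilities to positions in accordance with (P1)--(P3) is already using a density operator.

\end{document}
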